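\documentclass[DIV=12]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\NO}{\mathbb{N}_0}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Fgg}[1]{\mathcal{F}^{\succcurlyeq}_{q,#1,\alpha,\beta}}
\newcommand{\Fab}{\mathcal{F}_{\alpha,\beta}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}

\title{Schur analysis of matricial Hausdorff moment sequences via pairs of
orthogonal projections}
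\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Fritzsche, Kirstein, and
M\"adler: their Schur type transformation preserves matricial Hausdorff moment
sequences on \([\alpha,\beta]\) and shifts the associated canonical moments.
A moment sequence is represented by two orthogonal projections and one further
matrix. The transformation then amounts to factoring out the column space of
this matrix and interchanging the two projections. Only finite-dimensional
linear algebra is used. The proof covers finite and infinite sequences, and
singular block Hankel matrices require no separate treatment.
\end{abstract}

\begin{description}
\item[Keywords:] matricial Hausdorff moment problem, Schur type algorithm,
matricial canonical moments, pairs of orthogonal projections
\item[2020 MSC:] 44A60, 47A57
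\end{description}

\section{Introduction}

The subject of this paper is the Schur type algorithm which
Fritzsche/Kirstein/M\"adler~\cite{FKM20} constructed for the power moments of
matrix measures on a compact interval \([\alpha,\beta]\). In~\cite{FKM17}, these
authors had determined all one-step extensions of a finite moment sequence.
In~\cite{FKM19}, they had adapted the matrix canonical moments of
Dette/Studden~\cite{DS} to singular block Hankel matrices. The main result
of~\cite{FKM20}, Theorem~9.14, states that an explicitly defined map, the
\(\Fab\)-transformation, sends moment sequences to moment sequences and shifts
the canonical moments by one place. This algorithm underlies the solution of the
truncated moment problem in~\cite{FKM21}. The proof in~\cite{FKM20} factorizes
four families of block Hankel matrices through a long chain of identities for
block Toeplitz matrices and Moore--Penrose inverses, and it draws on the theory
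of Hamburger and Stieltjes moment sequences. We know of no other proof. Our aim
is to give a short one in the same generality.

The prototype of such results is the algorithm of Schur~\cite{Schur} for
contractive holomorphic functions on the unit disc, each step of which deletes
the first Schur parameter. For scalar measures on \([0,1]\), the corresponding
parameters occur in the continued fraction of Wall~\cite{Wall40}, who connected
it with Schur's algorithm in~\cite{Wall44}; see Sokal~\cite{Sokal} for an
elementary treatment. For non-degenerate matrix measures, the relations between
the interval and the circle are worked out by
Damanik/Pushnitski/Simon~\cite{DPS} and Dette/Wagener~\cite{DW}.

Our strategy is to write the moments as \(V^*(\beta I-(\beta-\alpha)PQP)^jV\)
with orthogonal projections \(P\) and \(Q\), and to transform the triple
\((P,Q,V)\) instead of the sequence. Several ingredients of this approach are
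known. Writing a non-negative contraction as the compression of a projection is
classical, see Halmos~\cite{Halmos}. Representing moment data by Gram matrices
is the usual operator approach to moment problems, see, e.g.,
Zagorodnyuk~\cite{Zag}. Our alternating orthogonalization is a counterpart of
the one of Cantero/Moral/Vel\'azquez~\cite{CMV}, and the reflections \(2P-I\)
and \(2Q-I\) play the role of the two block diagonal factors from which
Killip/Nenciu~\cite{KN} derive the Geronimus relations; compare also
Edelman/Sutton~\cite{ES}. For the disc, the Schur algorithm was carried out on
realizations by Arlinskii~\cite{Arl} and
Fritzsche/Katsnelson/Kirstein~\cite{FKK}. What appears to be new is the
operation on triples in Definition~\ref{D.der}, its identification with the
\(\Fab\)-transformation, and the resulting proof. No result from the works just
mentioned is used in that proof.

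The material is arranged as follows. Section~\ref{S.def} contains the
definitions taken from~\cite{FKM20}. In Section~\ref{S.real}, every finite moment
sequence is represented by a triple. In Section~\ref{S.gram}, the Schur
complements which determine the canonical moments are identified as Gram
matrices. In Section~\ref{S.trans}, one identity for formal power series shows
that the operation on triples induces the \(\Fab\)-transformation. The shift
property, Theorem~\ref{T.main}, follows in Section~\ref{S.alg}. Two standard
facts on matrices are recorded in Appendix~\ref{S.app}.

\section{Matricial Hausdorff moment sequences and their
\(\Fab\)-transforms}\label{S.def}

In this section, we fix the notation and write out the notions
from~\cite[Sections~7--9]{FKM20} which enter the main theorem. Throughout,
\(q\geq1\) is an integer, \(\alpha<\beta\) are real numbers,
\(\delta:=\beta-\alpha\), and \(\kappa\in\NO\cup\{\infty\}\). For a complex matrix
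\(Z\), we write \(Z^\dagger\) for its Moore--Penrose inverse, \(\ran Z\) for its
column space, and \(\PP_Z\) for the projection onto \(\ran Z\), and we put
\(|Z|^2:=Z^*Z\). All projections are orthogonal, and \(R^\perp:=I-R\) for a
projection \(R\).

\begin{notation}
For a sequence \(u=(u_j)\) of complex \(q\times q\) matrices, let
\(H_n(u):=[u_{i+\ell}]_{i,\ell=0}^n\) and \(L_n(u):=u_{2n}-\Theta_n(u)\), where
\(\Theta_0(u):=0\) and
\[
 \Theta_n(u):=[u_n,\dots,u_{2n-1}]\,H_{n-1}(u)^\dagger\col(u_n,\dots,u_{2n-1})
 \qquad(n\geq1).
\]
With a sequence \(s=(s_j)_{j=0}^\kappa\) we associate the sequences
\[
 a_j:=s_{j+1}-\alpha s_j,\qquad b_j:=\beta s_j-s_{j+1},\qquad
 c_j:=-\alpha\beta s_j+(\alpha+\beta)s_{j+1}-s_{j+2}.
\]
Here and below, each matrix is defined as soon as the \(s_j\) occurring in it are
given.
\end{notation}

These sequences satisfy
\begin{equation}\label{E.abc}
 a_j+b_j=\delta s_j\qquad\text{and}\qquad c_j=b_{j+1}-\alpha b_j.
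\end{equation}

\begin{definition}
The class \(\Fgg{\kappa}\) of \emph{\([\alpha,\beta]\)-non-negative definite}
sequences \((s_j)_{j=0}^\kappa\) is given by the following conditions. For
\(\kappa=2n\), the matrices \(H_n(s)\) and, if \(n\geq1\), \(H_{n-1}(c)\) are
non-negative Hermitian. For \(\kappa=2n+1\), the matrices \(H_n(a)\) and
\(H_n(b)\) are non-negative Hermitian. For \(\kappa=\infty\), every section
\((s_j)_{j=0}^m\) belongs to \(\Fgg{m}\).
\end{definition}

These are exactly the moment sequences of non-negative Hermitian measures on
\([\alpha,\beta]\) (see~\cite[Section~7]{FKM20}), but we will not need measures.

\begin{definition}\label{D.par}
Let \((s_j)_{j=0}^\kappa\in\Fgg{\kappa}\). Its \emph{interval lengths}
\((\fd_j)_{j=0}^\kappa\) are
\begin{align*}
 \fd_{2n}&:=\delta s_{2n}-\Theta_n(a)-\Theta_n(b),\\
 \fd_{2n+1}&:=-\alpha\beta s_{2n}+(\alpha+\beta)s_{2n+1}
   -\Theta_n(c)-\Theta_{n+1}(s).
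\end{align*}
Its \emph{\(\Fab\)-parameters} \((\ff_j)_{j=0}^{2\kappa}\) are \(\ff_0:=s_0\) and
\[
 \ff_{4n+1}:=L_n(a),\qquad\ff_{4n+2}:=L_n(b),\qquad
 \ff_{4n+3}:=L_n(c),\qquad\ff_{4n+4}:=L_{n+1}(s).
\]
Its \emph{interval parameters}, or \emph{matricial canonical moments},
\((\fe_j)_{j=0}^\kappa\) are \(\fe_0:=s_0\) and
\[
 \fe_j:=(\fd_{j-1}^{1/2})^\dagger\,\ff_{2j}\,(\fd_{j-1}^{1/2})^\dagger
 \qquad(j\geq1).
\]
\end{definition}

The square roots exist because the \(\fd_j\) are non-negative Hermitian, which
will be seen from Propositions~\ref{P.real} and~\ref{P.gram}. Directly from the
definitions, we have
\begin{equation}\label{E.dff}
 \fd_0=\delta s_0\qquad\text{and}\qquad
 \fd_j=\ff_{2j+1}+\ff_{2j+2}\quad(0\leq j<\kappa).
\end{equation}

\begin{definition}\label{D.FT}
Let \(\kappa\geq1\) and let \((s_j)_{j=0}^\kappa\) be a sequence of complex
\(q\times q\) matrices. Put \(g_0:=-a_0\) and \(g_j:=\beta a_{j-1}-a_j\) for
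\(j\geq1\), and define the reciprocal sequence by \(g_0^\sharp:=g_0^\dagger\) and
\(g_j^\sharp:=-g_0^\dagger\sum_{\ell=0}^{j-1}g_{j-\ell}g_\ell^\sharp\). The
\emph{\(\Fab\)-transform} of \((s_j)_{j=0}^\kappa\) is the sequence
\((t_j)_{j=0}^{\kappa-1}\) with
\[
 t_j:=-a_0s_0^\dagger\Bigl(\sum_{\ell=0}^jb_\ell g_{j-\ell}^\sharp\Bigr)a_0.
\]
Applying this transformation \(k\) times yields the \emph{\(k\)-th
\(\Fab\)-transform} \((s_j^{\{k\}})_{j=0}^{\kappa-k}\), where \(s_j^{\{0\}}:=s_j\).
\end{definition}

\begin{remark}\label{R.sec}
The matrices \(\fd_j\), \(\ff_{2j-1}\), \(\ff_{2j}\), and \(\fe_j\) depend only on
\(s_0,\dots,s_j\). The matrix \(t_j\) depends only on \(s_0,\dots,s_{j+1}\), so
\(s_j^{\{k\}}\) depends only on \(s_0,\dots,s_{j+k}\).
\end{remark}

\begin{remark}\label{R.series}
Let \(\kappa=\infty\) and let \(A,B,G,G^\sharp,T\) be the formal power series in
\(z\) with coefficients \(a_j,b_j,g_j,g_j^\sharp,t_j\), respectively. Then
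\[
 G=-(1-\beta z)A,\qquad T=-a_0s_0^\dagger BG^\sharp a_0,\qquad
 g_0^\dagger GG^\sharp=g_0^\dagger.
\]
The first two equations restate Definition~\ref{D.FT}. The third is the recursion
for \(g_j^\sharp\) combined with \(g_0^\dagger g_0g_j^\sharp=g_j^\sharp\), which
holds because each \(g_j^\sharp\) has the left factor \(g_0^\dagger\).
\end{remark}

\section{Representation of moment sequences by two orthogonal
projections}\label{S.real}

In this section, we introduce the objects on which the algorithm will act.

\begin{definition}
A \emph{triple} \((P,Q,V)\) consists of projections \(P,Q\in\C^{r\times r}\) and
a matrix \(V\in\C^{r\times q}\) with \(PV=V\), for some \(r\geq1\). We put
\[
 X:=\beta I-\delta PQP,\qquad Y_n:=X^nV,\qquad s_j:=V^*X^jV,
\]
and call \((s_j)_{j=0}^\infty\) the \emph{moment sequence} of the triple.
\end{definition}

Since \(X\) commutes with \(P\), we have \(PY_n=Y_n\) and hence
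\begin{equation}\label{E.Y}
 \delta PQY_n=\beta Y_n-Y_{n+1}.
\end{equation}

\begin{lemma}\label{L.gram}
The moment sequence of a triple satisfies, for all \(i,\ell\in\NO\),
\begin{align*}
 s_{i+\ell}&=Y_i^*Y_\ell,&
 b_{i+\ell}&=\delta(QY_i)^*(QY_\ell),\\
 a_{i+\ell}&=\delta(Q^\perp Y_i)^*(Q^\perp Y_\ell),&
 c_{i+\ell}&=\delta^2(P^\perp QY_i)^*(P^\perp QY_\ell).
\end{align*}
In particular, it belongs to \(\Fgg{\infty}\).
\end{lemma}
\begin{proof}
The formula for \(s\) holds because \(X^*=X\). Multiplying \eqref{E.Y} from the
left by \(Y_i^*=Y_i^*P\) gives the formula for \(b\), and then \eqref{E.abc} gives
the one for \(a\). By \eqref{E.Y} and \eqref{E.abc}, the last right-hand side equals
\[
 \delta^2Y_i^*QY_\ell-(\beta Y_i-Y_{i+1})^*(\beta Y_\ell-Y_{\ell+1})
 =\delta b_{i+\ell}-(\beta b_{i+\ell}-b_{i+\ell+1})=c_{i+\ell}.
\]
Thus, all four families of block Hankel matrices consist of Gram matrices.
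\end{proof}

The converse is a version of the known solvability criterion for the truncated
moment problem. We include a direct proof.

\begin{proposition}\label{P.real}
Let \(m\in\NO\) and \((s_j)_{j=0}^m\in\Fgg{m}\). Then there is a triple with
\(V^*X^jV=s_j\) for \(0\leq j\leq m\).
\end{proposition}
\begin{proof}
First let \(m=2n+1\). By Remark~\ref{R.A2}, there are matrices with
\(\delta Z_i^*Z_\ell=b_{i+\ell}\) and
\(\delta\tilde Z_i^*\tilde Z_\ell=a_{i+\ell}\) for \(0\leq i,\ell\leq n\). Put
\[
 M_i:=\col(Z_i,\tilde Z_i),\qquad P:=\PP_{[M_0,\dots,M_n]},\qquad
 Q:=\diag(I,0),\qquad V:=M_0.
\]
For \(0\leq i,\ell\leq n\), we obtain from \eqref{E.abc}
\begin{equation}\label{E.odd}
 M_i^*M_\ell=s_{i+\ell}\qquad\text{and}\qquad
 M_i^*XM_\ell=\beta s_{i+\ell}-b_{i+\ell}=s_{i+\ell+1}.
\end{equation}
For \(\ell<n\), the columns of \(XM_\ell-M_{\ell+1}\) lie in \(\ran P\), and by
\eqref{E.odd} they are orthogonal to \(\ran P\). So they vanish. Hence
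\(X^\ell V=M_\ell\) for \(\ell\leq n\), and \eqref{E.odd} gives the assertion.

Now let \(m=2n\). Choose matrices with \(Z_i^*Z_\ell=s_{i+\ell}\) for
\(0\leq i,\ell\leq n\) and \(\tilde Z_i^*\tilde Z_\ell=c_{i+\ell}\) for
\(0\leq i,\ell<n\). Put \(M_i:=\col(Z_i,0)\) for \(i\leq n\),
\(N_i:=\col(\beta Z_i-Z_{i+1},\tilde Z_i)\) for \(i<n\), and
\[
 P:=\diag(I,0),\qquad Q:=\PP_{[N_0,\dots,N_{n-1}]},\qquad V:=M_0.
\]
(If \(n=0\), the second blocks are absent and \(Q:=0\).) For \(0\leq i,\ell<n\),
we have
\[
 N_i^*M_\ell=b_{i+\ell}\qquad\text{and}\qquad
 N_i^*N_\ell=\beta b_{i+\ell}-b_{i+\ell+1}+c_{i+\ell}=\delta b_{i+\ell}.
\]
Thus \(Q(\delta M_\ell-N_\ell)=0\), that is, \(\delta QM_\ell=N_\ell\). It follows
that \(XM_\ell=\beta M_\ell-PN_\ell=M_{\ell+1}\) for \(\ell<n\). Hence
\(V^*X^{i+\ell}V=M_i^*M_\ell=s_{i+\ell}\) for \(0\leq i,\ell\leq n\).
\end{proof}

\section{Schur complements of block Hankel matrices as Gram
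matrices}\label{S.gram}

In this section, we read off the parameters of Definition~\ref{D.par} from a
triple \((P,Q,V)\). For this purpose, we orthogonalize the matrices
\(Y_0,QY_0,Y_1,QY_1,\dots\), suitably scaled.

\begin{notation}
For \(n\in\NO\), let
\[
 R_{2n}:=Q,\qquad R_{2n+1}:=P,\qquad
 W_{2n}:=(-\delta)^{-n}Y_n,\qquad W_{2n+1}:=(-\delta)^{-n}QY_n.
\]
For \(j\in\NO\), let \(\K_j:=\sum_{i<j}\ran W_i\), so that \(\K_0=\{0\}\). Let
\(E_j\) be the projection onto \(\K_j^\perp\), and let \(U_j:=E_jW_j\).
\end{notation}

\begin{proposition}\label{P.gram}
We have \(U_0=V\) and, for all \(j\in\NO\),
\begin{equation}\label{E.rec}
 U_{j+1}=\PP_{U_j}^\perp R_jU_j.
\end{equation}
The parameters of the moment sequence of the triple are given by
\begin{equation}\label{E.par}
 \ff_{2j+1}=\delta^{j+1}|R_j^\perp U_j|^2,\qquad
 \ff_{2j+2}=\delta^{j+1}|R_jU_j|^2,\qquad
 \fd_j=\delta^{j+1}|U_j|^2.
\end{equation}
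\end{proposition}
\begin{proof}
Write \(Y_i=QY_i+Q^\perp Y_i\) and \(QY_i=PQY_i+P^\perp QY_i\). Using \eqref{E.Y}
in the second case, we get
\begin{equation}\label{E.K}
\begin{aligned}
 \K_{2n}&=\sum_{i<n}\ran(QY_i)\;\oplus\;\sum_{i<n}\ran(Q^\perp Y_i),\\
 \K_{2n+1}&=\sum_{i\leq n}\ran Y_i\;\oplus\;\sum_{i<n}\ran(P^\perp QY_i).
\end{aligned}
\end{equation}
In each case, the first summand of \(\K_j\) lies in \(\ran R_j\) and the second
lies in \(\ran R_j^\perp\). Thus \(\K_j\) is invariant under \(R_j\), and \(E_j\)
commutes with \(R_j\). We have \(W_{2n+1}=QW_{2n}\), and \eqref{E.Y} gives
\(W_{2n+2}=PW_{2n+1}-\beta\delta^{-1}W_{2n}\). Since \(E_{2n+1}W_{2n}=0\), for
both parities of \(j\) it follows that
\begin{equation}\label{E.EW}
 E_jW_{j+1}=E_jR_jW_j=R_jU_j.
\end{equation}
As \(\K_{j+1}=\K_j\oplus\ran U_j\), we have \(E_{j+1}=\PP_{U_j}^\perp E_j\). This
and \eqref{E.EW} prove \eqref{E.rec}.

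Applied to a vector in \(\ran R_j\), the projection \(E_j\) removes just the
component in the first summand of \eqref{E.K}. Applied to a vector in
\(\ran R_j^\perp\), it removes just the component in the second summand.
Therefore, Lemma~\ref{L.gram} and Remark~\ref{R.A2} give the first equality in
each of the following lines:
\begin{align*}
 L_n(a)&=\delta\,|E_{2n}Q^\perp Y_n|^2=\delta^{2n+1}|Q^\perp U_{2n}|^2,\\
 L_n(b)&=\delta\,|E_{2n}QY_n|^2=\delta^{2n+1}|QU_{2n}|^2,\\
 L_n(c)&=\delta^2|E_{2n+1}P^\perp QY_n|^2=\delta^{2n+2}|P^\perp U_{2n+1}|^2,\\
 L_{n+1}(s)&=|E_{2n+1}Y_{n+1}|^2=\delta^{2n+2}|PU_{2n+1}|^2.
\end{align*}
The second equality follows from \(E_jR_j=R_jE_j\) in the first three lines and
from \eqref{E.EW} in the last. These are the first two formulas in \eqref{E.par}.
By \eqref{E.dff}, their sum is the third.
\end{proof}

\section{The \(\Fab\)-transformation in terms of triples}\label{S.trans}

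Now we come to the elementary step of the algorithm. It factors out \(\ran V\)
and interchanges the two projections.

\begin{definition}\label{D.der}
Let \((P,Q,V)\) be a triple and let \(E:=\PP_V^\perp=I-Vs_0^\dagger V^*\). The
\emph{derived triple} \((P',Q',V')\) is given by
\[
 P':=\PP_{EQ},\qquad Q':=P,\qquad V':=\delta EQV.
\]
All objects built from the derived triple carry a prime.
\end{definition}

Clearly \(P'V'=V'\), so this is again a triple. Moreover, \(P'V=0\).

\begin{lemma}\label{L.P}
We have \(V'=-\delta EQ^\perp V\), \(V'a_0^\dagger a_0=V'\), and
\begin{equation}\label{E.P}
 P'=EQ-V'a_0^\dagger V^*Q^\perp.
\end{equation}
\end{lemma}
\begin{proof}
Let \(Z:=Q^\perp V\). From \(EV=0\) we get \(V'=-\delta EZ\). Since
\(a_0=\delta Z^*Z\) by Lemma~\ref{L.gram}, Remark~\ref{R.A1} gives
\(Za_0^\dagger a_0=Z\), which proves the second equation, and
\(\PP_Z=\delta Za_0^\dagger Z^*\). The matrix \(Q+\PP_Z\) is the projection onto
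\(\ran Q\oplus\ran Z=\ran Q+\ran V\). This space contains \(\ran V\), so
\(Q+\PP_Z\) commutes with \(E\). Hence \(E(Q+\PP_Z)\) is the projection onto
\(E(\ran Q+\ran V)=\ran(EQ)\). Thus \(P'=EQ+\delta EZa_0^\dagger Z^*\), which is
\eqref{E.P}.
\end{proof}

\begin{proposition}\label{P.trans}
The moment sequence of \((P',Q',V')\) is the \(\Fab\)-transform of the moment
sequence of \((P,Q,V)\).
\end{proposition}
\begin{proof}
We use the notation of Remark~\ref{R.series} and the formal power series
\[
 Y:=\sum_{n=0}^\infty Y_nz^n,\qquad\hat Y:=EQY,\qquad
 S':=V'^*(I-zX')^{-1}V'.
\]
We have to show that \(T=S'\). Lemma~\ref{L.gram} and \eqref{E.Y} give
\[
 \delta V^*Q^\perp Y=A,\qquad\delta V^*QY=B,\qquad
 \delta zPQY=V-(1-\beta z)Y.
\]
From \(P'PV=P'V=0\) we get \(P'PE=P'P\). Since \(P'\hat Y=\hat Y\), it follows that
\[
 \delta zP'Q'P'\hat Y=\delta zP'PQY=-(1-\beta z)P'Y.
\]
Together with \(X'=\beta I-\delta P'Q'P'\) and \eqref{E.P}, this yields
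\[
 (I-zX')\hat Y=(1-\beta z)(\hat Y-P'Y)
 =(1-\beta z)V'a_0^\dagger V^*Q^\perp Y=\delta^{-1}V'g_0^\dagger G.
\]
Multiplying from the left by \(\delta V'^*(I-zX')^{-1}\), we obtain
\(\delta V'^*\hat Y=S'g_0^\dagger G\). On the other hand, Lemma~\ref{L.P} and
\(Q^\perp Q=0\) give
\[
 \delta V'^*\hat Y=-\delta^2V^*Q^\perp EQY
 =\delta^2V^*Q^\perp Vs_0^\dagger V^*QY=a_0s_0^\dagger B.
\]
Thus \(a_0s_0^\dagger B=S'g_0^\dagger G\). By Remark~\ref{R.series} and
Lemma~\ref{L.P}, we conclude that
\[
 T=-a_0s_0^\dagger BG^\sharp a_0=-S'g_0^\dagger GG^\sharp a_0
 =S'a_0^\dagger a_0=S'.\qedhere
\]
\end{proof}

\section{The Schur type algorithm and the shift of canonical
moments}\label{S.alg}

It remains to observe that the recursion \eqref{E.rec} for the derived triple is
the recursion for the original triple, started one step later.

\begin{proposition}\label{P.shift}
For each triple, \(U_j'=\delta U_{j+1}\) and \(\fd_j'=\delta\fd_{j+1}\) for all
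\(j\geq0\), and \(\ff_j'=\delta\ff_{j+2}\) for all \(j\geq1\).
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{E.R}
 R_j'U_{j+1}=R_{j+1}U_{j+1}\qquad(j\in\NO).
\end{equation}
If \(j\) is even, then \(R_j'=Q'=P=R_{j+1}\). If \(j\) is odd, then the columns of
\(U_{j+1}\) are orthogonal to \(\K_2=\ran(QV)\oplus\ran(Q^\perp V)\). Thus
\(V^*QU_{j+1}=0\) and \(V^*Q^\perp U_{j+1}=0\), and \eqref{E.P} gives
\(P'U_{j+1}=QU_{j+1}\). This proves \eqref{E.R}.

We have \(U_0'=V'=\delta\PP_V^\perp QV=\delta U_1\). If \(U_j'=\delta U_{j+1}\),
then \eqref{E.rec} for both triples and \eqref{E.R} give
\[
 U_{j+1}'=\PP_{U_j'}^\perp R_j'U_j'
 =\delta\PP_{U_{j+1}}^\perp R_{j+1}U_{j+1}=\delta U_{j+2}.
\]
Hence \(U_j'=\delta U_{j+1}\) and \(R_j'U_j'=\delta R_{j+1}U_{j+1}\) for all \(j\).
Inserting this into \eqref{E.par} proves the other two assertions.
\end{proof}

We can now prove~\cite[Theorem~9.14]{FKM20}. The additional formulas
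\eqref{E.main2} are those of~\cite[Proposition~9.11 and Theorem~9.13]{FKM20}.

\begin{theorem}\label{T.main}
Let \(\kappa\in\NO\cup\{\infty\}\), let \((s_j)_{j=0}^\kappa\in\Fgg{\kappa}\), and
let \(k\in\NO\) with \(k\leq\kappa\). Then the \(k\)-th \(\Fab\)-transform
\((s_j^{\{k\}})_{j=0}^{\kappa-k}\) belongs to \(\Fgg{\kappa-k}\), and its interval
parameters are
\begin{equation}\label{E.main1}
 \fe_0^{\{k\}}=\delta^{k-1}\fd_k\qquad\text{and}\qquad
 \fe_j^{\{k\}}=\fe_{k+j}\quad(1\leq j\leq\kappa-k).
\end{equation}
Its interval lengths and \(\Fab\)-parameters satisfy
\begin{equation}\label{E.main2}
 \fd_j^{\{k\}}=\delta^k\fd_{k+j}\quad(0\leq j\leq\kappa-k),\qquad
 \ff_j^{\{k\}}=\delta^k\ff_{2k+j}\quad(1\leq j\leq2(\kappa-k)).
\end{equation}
\end{theorem}
\begin{proof}
First let \(\kappa<\infty\). By Proposition~\ref{P.real}, the given sequence is a
section of the moment sequence of a triple. Pass \(k\) times to the derived
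triple. By Proposition~\ref{P.trans} and Remark~\ref{R.sec}, the moment sequence
of the resulting triple begins with \((s_j^{\{k\}})_{j=0}^{\kappa-k}\). By
Lemma~\ref{L.gram}, this section belongs to \(\Fgg{\kappa-k}\). Applying
Proposition~\ref{P.shift} \(k\) times and using Remark~\ref{R.sec} again, we obtain
\eqref{E.main2}. Now \eqref{E.dff} gives
\(\fe_0^{\{k\}}=s_0^{\{k\}}=\delta^{-1}\fd_0^{\{k\}}=\delta^{k-1}\fd_k\). For
\(1\leq j\leq\kappa-k\), we get
\[
 \fe_j^{\{k\}}=\bigl((\delta^k\fd_{k+j-1})^{1/2}\bigr)^\dagger\,
 \delta^k\ff_{2(k+j)}\,\bigl((\delta^k\fd_{k+j-1})^{1/2}\bigr)^\dagger=\fe_{k+j},
\]
which proves \eqref{E.main1}. If \(\kappa=\infty\), apply the finite case to all
sections \((s_j)_{j=0}^m\) with \(m\geq k\) and use Remark~\ref{R.sec}.
\end{proof}

\appendix
\section{Two facts on Gram matrices}\label{S.app}

The following standard facts hold without any assumption on ranks.

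\begin{remark}\label{R.A1}
Every complex matrix \(Z\) satisfies \(Z^\dagger=(Z^*Z)^\dagger Z^*\) and
\(\PP_Z=ZZ^\dagger\). Hence \(\PP_Z=Z(Z^*Z)^\dagger Z^*\) and
\(Z(Z^*Z)^\dagger Z^*Z=Z\).
\end{remark}

\begin{remark}\label{R.A2}
The matrix \(H_n(u)\) is non-negative Hermitian if and only if there are matrices
\(Z_0,\dots,Z_n\) with \(u_{i+\ell}=Z_i^*Z_\ell\) for \(0\leq i,\ell\leq n\). For
instance, one can take the block columns of \(H_n(u)^{1/2}\). For any such
matrices, put \(Z:=[Z_0,\dots,Z_{n-1}]\), with \(\PP_Z:=0\) if \(n=0\). Then
\[
 L_n(u)=|\PP_Z^\perp Z_n|^2,
\]
because \(\Theta_n(u)=Z_n^*Z(Z^*Z)^\dagger Z^*Z_n=Z_n^*\PP_ZZ_n\) by
Remark~\ref{R.A1}.
\end{remark}

\end{document}
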